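\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{theo}[definition]{Theorem}

\def\proof{\noindent {\it Proof.}\;}
\def\qed{\hfill $\square$}
\newcommand{\proofof}[1]{\medskip\noindent {\it Proof of \ref{#1}}.}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\FF{\mathbb F}
\def\ft{\mathfrak t}
\def\gd{\check{\mathfrak g}}\def\td{\check{\mathfrak t}}
\def\cM{\mathcal M}\def\cU{\mathcal U}\def\cH{\mathcal H}
\def\ad{\mathrm{ad}\,}\def\Hess{\mathrm{Hess}}

\begin{document}

\title{Lagrangian spheres in rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rational homogeneous spaces of Picard number one that contain a
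Lagrangian sphere. They are the quadrics, the symplectic Grassmannians of planes,
and the smooth hyperplane section of the Cayley plane. The obstruction comes from
the quantum corrections to the relations of the cohomology ring. For any flag
variety of a simple group, with its monotone form, we show that a Lagrangian
sphere can exist only if the dimension is less than twice the Coxeter number.
\end{abstract}

{\def\thefootnote{\relax}
\footnote{\hspace{-6mm}
Key words: Lagrangian spheres, homogeneous spaces, holomorphic discs,
Weyl group invariants, quantum cohomology.\\
Mathematics Subject Classification: 53D12, 14M15, 14N35}}

\section{Introduction}

Which projective manifolds contain a Lagrangian sphere? Such spheres give rise to
Dehn twists, and they appear as vanishing cycles whenever the manifold degenerates
to a nodal one. Donaldson asked whether they all arise in this way \cite{do}, and
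Biran proposed to use their non-existence as a tool in algebraic geometry
(\cite{bi1}, sections 4 and 5). In this paper we solve the existence problem for
the homogeneous spaces $X=G/P$, where $G$ is a simple complex Lie group and $P$ a
maximal parabolic subgroup. By Moser's theorem, the K{\"a}hler forms on such a
space are all symplectomorphic up to scale, so the problem depends only on $X$.

Lagrangian submanifolds will be closed and connected, and a {\it homology sphere}
is a manifold with the integral homology of a sphere. We write $G(k,n)$ for the
Grassmannian of $k$-planes in $\CC^n$, and $IG(k,n)$, $OG(k,n)$ for the
Grassmannians of isotropic $k$-planes of a symplectic or quadratic form. Simple
roots are numbered as in \cite{bou}.

\begin{theo}\label{main}
Let $X=G/P$ have Picard number one. The following conditions are equivalent:
\begin{enumerate}
\item $X$ contains a Lagrangian sphere;
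\item $X$ contains a Lagrangian homology sphere;
\item $X$ is a quadric, a symplectic Grassmannian $IG(2,2n)$, or $F_4/P_4$.
\end{enumerate}
\end{theo}

Here $\PP^1$ counts as a quadric.

\begin{coro}
An irreducible Hermitian symmetric space of compact type contains a Lagrangian
sphere if and only if it is a quadric. In particular $\PP^1$ and $G(2,4)$ are the
only Grassmannians which do.
\end{coro}

The case of projective spaces is due to Seidel \cite{se}, with another proof by
Biran and Cieliebak \cite{bci}; Biran then treated certain products \cite{bi2}.
The spheres in the three families of Theorem \ref{main} are known, and are
vanishing cycles. Gorodski and Podest{\`a} \cite{gp} arrived at the same three
families, in Picard number one, by classifying the Lagrangian homology spheres
which are {\it tight}, a strong condition on their intersections with their images
by isometries. Our theorem shows that no other space appears when this condition
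is dropped.

The other results that we know of go through Floer cohomology and the
semi-simplicity of all or part of the quantum cohomology. Kawamoto \cite{ka}
restricts the configurations of spheres in even dimension. Piccirilli \cite{pi}
characterizes quadrics among Fano manifolds by certain Lagrangians whose minimal
Maslov number exceeds their dimension. Let $d$ be the complex dimension of $X$ and
$N$ its index. A Lagrangian sphere of dimension $d>1$ has minimal Maslov number
$2N$, which is usually much smaller than $d$. Its Floer cohomology may vanish if
$2N$ divides $d+1$, as happens for $G(k,k^2-1)$ with $k$ odd. Moreover the quantum
cohomology of $X$, although semi-simple in the (co)minuscule cases, is not so in
general \cite{cmp3}.

We use instead the variety $K$ of lines through a point of $X$. Integration along
these lines defines a map $\tau:H^j(X)\to H^{j-2}(K)$. The {\it degree} of a
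cohomology class will mean half its topological degree. Consider a homogeneous
relation $\sum a_ib_i=0$ between classes of positive degree on $X$, with
coefficients in a field. We call it {\it active} if
$$\sum\tau(a_i)\tau(b_i)\ne 0\quad\mathrm{in}\quad H^*(K).$$
The integral of this class against $\tau(c)$ is the sum of the degree one
Gromov-Witten invariants $I_1(pt,a_i,b_i,c)$, so it measures a correction to the
relation in the big quantum cohomology. Invariants of this kind were computed for
coadjoint varieties in \cite{cmps} and \cite{ps}.

\begin{prop}\label{obstruction}
Suppose that $d\ge 3$ is odd, and that $X$ contains a Lagrangian homology sphere.
Then every active relation, over any field, has degree $(d+1)/2$.
\end{prop}

To apply this we need active relations. Let $\ft$ be a Cartan subalgebra, and let
$W$ and $W_P$ be the Weyl groups of $G$ and $P$. Borel's presentation reads
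$$H^*(X,\CC)=\CC[\ft]^{W_P}/(f_1,\ldots,f_\ell),$$
where $f_1,\ldots,f_\ell$ are basic invariants of $W$. Their degrees are called the
degrees of $W$. We denote by $m_P$ the largest degree of $W_P$, acting on $\ft$.

\begin{prop}\label{active}
Any degree $D$ of $W$ such that $m_P<D\le N$ is the degree of an active relation
over $\CC$.
\end{prop}

For a minuscule space and $D=N$, this reflects the fact that the invariant of
highest degree becomes equal to the quantum parameter in the small quantum
cohomology ring \cite{cmp1,cmp3}. Our proof is uniform, and relies on the principal
nilpotent element of the Langlands dual Lie algebra.

These two propositions are proved in sections 3 and 4. Theorem \ref{main} is then
checked family by family in sections 5 to 8. In even dimension the obstruction is
elementary. For the Lagrangian Grassmannians and the adjoint varieties of types
$B_n$, $F_4$ and $G_2$, complex coefficients do not suffice and we use relations
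modulo $2$ or $3$.

Finally, in section 9 we drop the hypothesis on the Picard number.

\begin{theo}\label{higher}
Let $G$ be simple, with Coxeter number $h$, and let $P$ be any proper parabolic
subgroup. Endow $X=G/P$ with a K{\"a}hler form in the class $c_1(X)$. If $X$
contains a Lagrangian homology sphere, then $\dim X<2h$.
\end{theo}

This is not a complete classification: it leaves undecided the flag varieties
$Fl(1,2;2m)$, $m\ge 2$, and a finite number of other spaces. We will see that
$Fl(1,2;2m+1)$ does contain a Lagrangian sphere.

\section{The cone of lines}

Until section 9, $X=G/P$ has Picard number one. Fix a maximal torus and a Borel
subgroup $T\subset B\subset P$. Let $M\supset T$ be the Levi factor of $P$, and let
$\alpha$ and $\varpi$ be the simple root and the fundamental weight defining $P$. We
embed $X$ in $\PP(V_\varpi)$, with hyperplane class $H$ and base point $o$, and we
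take a K{\"a}hler form $\omega$ in the class $H$.

Since $X$ is homogeneous, the variety $K$ of lines through $o$ is smooth and
projective, of dimension $N-2$. It is connected: each component contains a
$B$-stable line, and there is only one Schubert curve.

Let $Y\subset X$ be the union of the lines through $o$. The weight spaces of
$V_\varpi$ other than the highest one span an $M$-stable hyperplane, which meets
each of these lines in one point. Taking this point as the origin, we see that
$Y-\{o\}$ is the total space of an $M$-equivariant line bundle on $K$, and that $Y$
is its Thom space. Let $\xi$ be the Thom class and $\psi$ the Euler class of this
bundle, so that $\xi^2=\psi\xi$. If $\FF$ is a field and $a\in H^*(X,\FF)$ has
positive degree, we define $\tau(a)\in H^*(K,\FF)$ by
$$a_{|Y}=\xi\,\tau(a).$$

\begin{lemm}\label{tau}
The map $\tau$ is onto, $\tau(H)=1$, and $\tau(ab)=\psi\,\tau(a)\tau(b)$.
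\end{lemm}

\proof
Being closed and $B$-stable, $Y$ is a union of Schubert cells. Hence
$H^*(X,\FF)\to H^*(Y,\FF)$ is onto, and so is $\tau$ by the Thom isomorphism. The
class $H$ has degree one on each line, and the last formula follows from
$\xi^2=\psi\xi$. \qed

\begin{definition}\rm
A {\it relation of degree $D$} over $\FF$ is a finite family of pairs $(a_i,b_i)$ of
homogeneous classes of positive degree in $H^*(X,\FF)$, with
$\deg a_i+\deg b_i=D$ and $\sum a_ib_i=0$. Its {\it residue} is
$$r=\sum\tau(a_i)\tau(b_i)\in H^{2D-4}(K,\FF).$$
The relation is {\it active} if $r\ne 0$.
\end{definition}

By Lemma \ref{tau} and Poincar{\'e} duality, a relation is active exactly when
$\int_Kr\,\tau(c)\ne 0$ for some class $c$ of degree $N-D+1>0$.

In even dimension we will use the following remark, valid for any parabolic
subgroup.

\begin{lemm}\label{even}
Suppose that $d$ is even and that $X$ contains a Lagrangian homology sphere $L$.
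Then $H^*(X,\CC)$ is not generated by classes of degree less than $d/2$. In
particular $d\le 2m_P$.
\end{lemm}

\proof
The normal bundle of $L$ is its cotangent bundle, so $[L]\cdot[L]=\pm2$. The class
dual to $L$, of degree $d/2$, therefore has a non zero restriction to $L$. But the
classes of smaller positive degree restrict to zero. \qed

\section{Discs of minimal area}

Proposition \ref{obstruction} is a special case of the following statement.

\begin{theo}\label{discs}
Let $L\subset X$ be a spin Lagrangian submanifold with $H_1(L,\ZZ)=0$. Suppose that
there is an active relation of degree $D$ over $\FF$, and that the restriction map
$H^{2j}(X,\FF)\to H^{2j}(L,\FF)$ vanishes for $0<j\le\max(D-1,N-D+1)$. Then
$H^{2D-1}(L,\FF)\ne 0$.
\end{theo}

We will realize $K$ as a submanifold of codimension two in a closed manifold of
holomorphic discs. It appears there through the bubbling of a sphere, the mechanism
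by which quantum cohomology acts on Floer cohomology \cite{bc1,fooo}. We use three
standard facts about discs with boundary on $L$, holomorphic for an
$\omega$-compatible almost complex structure $J$.

\begin{itemize}
\item[(a)] A disc whose area is the least positive value of $\omega$ on $H_2(X,L)$
is simple \cite{la}. For generic $J$ the simple discs are regular \cite{bc1,ms}. If
$L$ is spin their moduli spaces are orientable (\cite{fooo}, Chapter 8).
\item[(b)] The space of stable discs of a given class, with one boundary marked
point, is compact and Hausdorff \cite{fr,fooo}.
\item[(c)] Consider a stable disc without automorphisms, with a single node, which
is interior, and at which the linearized Cauchy-Riemann operator is onto. Near it,
the moduli space is homeomorphic to the product of its nodal stratum with a disc of
gluing parameters $t\in\CC$, and the corresponding maps form a continuous family on
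the glued domains (\cite{fooo}, section 7.1; \cite{liu}, section 6; \cite{ms},
Chapter 10). The same holds if the image of the marked point is prescribed,
provided that the operator is onto on the sections vanishing at that point.
\end{itemize}

\proofof{discs}
{\it Step 1: the moduli space.} The map $H_2(L)\to H_2(X)$ is zero because $L$ is
Lagrangian, and $H_1(L)=0$. So $H_2(X,L)$ is freely generated by the class of a
line, which has area $1$ and Maslov index $2N$.

For the integrable structure $J_0$, the lines are regular, and the evaluation map
from pointed lines to $X$ is a submersion. Spheres of area one cannot bubble, so
both properties persist for $J$ close to $J_0$. Choose such a $J$, generic in the
sense of (a). Then choose a regular value $p\in L$ of the evaluation map of the
discs of area one with a boundary marked point. The discs whose marked point is
sent to $p$ form an orientable manifold $\cM^0$ of dimension
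$$(d+2N-2)-d=2N-2.$$
Let $K_J$ be the space of pointed $J$-holomorphic spheres of area one whose marked
point is sent to $p$. Apply Ehresmann's theorem along a path from $(J_0,o)$ to
$(J,p)$. It identifies $K_J$ with $K$, together with their universal pointed
spheres, in such a way that the evaluation maps to $X$ are homotopic. We may
therefore compute $\tau$ on $K_J$.

Let $\cM$ be the space of stable discs of area one with marked point sent to $p$.
Such a stable disc has exactly one non constant component. By stability its dual
graph is a chain joining the marked component to the non constant one, so each
constant component has two special points. The only stable component with two
special points is a disc with one of them on the boundary and the other in the
interior. A singular element of $\cM$ is thus a constant disc at $p$, with a sphere
attached at an interior point. Hence
$$\cM=\cM^0\cup K_J.$$

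At a point of $K_J$ there are no automorphisms, and the linearized operator is onto.
Indeed, on the constant disc it is the standard $\bar\partial$ operator with boundary
condition $T_pL$, which is bijective on the sections vanishing at the marked point.
On the sphere it is onto, even after prescribing the value of the section at the
node. By (b) and (c), $\cM$ is a closed topological manifold, in which $K_J$ is a
locally flat submanifold of codimension two. Since loops can be pushed off $K_J$,
the manifold $\cM$ is orientable. We fix an orientation.

\smallskip
{\it Step 2: a plane bundle.} Let $\cU\to\cM$ be the universal curve. Remove from it
the boundary circles and the constant discs, and call the result $\cU^0$. In a
gluing chart, let $z$ be an affine coordinate on the sphere, with the node at
infinity. Let $w$ be the coordinate on the constant disc, with the node at $0$ and
the marked point at $1$. The gluing is given by $w=tz$, so the fiber of $\cU^0$ is
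$$\{z\in\CC,\ |tz|<1\},$$
for $t=0$ as well as for $t\ne 0$. The map $z\mapsto z/(1-|tz|)$ trivializes this
family. So $\cU^0\to\cM$ is an oriented topological $\RR^2$-bundle. Let $\eta$ be its
Euler class.

We claim that $\eta$ is Poincar{\'e} dual to $\pm[K_J]$. Over $\cM^0$ the structure
group reduces to the group of holomorphic automorphisms of the disc that fix $1$,
which is contractible. This gives a trivialization over $\cM^0$, unique up to
homotopy, and hence a lift of $\eta$ to
$$H^2(\cM,\cM^0;\ZZ)\simeq H_{2N-4}(K_J,\ZZ)=\ZZ[K_J].$$
Here we have used that $K_J$ is connected. The coefficient is computed on a small
disc of gluing parameters. Along its boundary our trivialization is given by the
coordinate $w=tz$, which winds once with respect to $z$. This proves the claim.

\smallskip
{\it Step 3: conclusion.} The evaluation map sends $\cU-\cU^0$ into $L$. It induces
a map from the one point compactification of $\cU^0$, which is the Thom space of our
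bundle, to $X/L$. The Thom isomorphism then yields
$$\tilde\tau:H^j(X,L;\FF)\longrightarrow H^{j-2}(\cM,\FF),\qquad
\tilde\tau(\tilde a\tilde b)=\eta\,\tilde\tau(\tilde a)\tilde\tau(\tilde b).$$
Over $K_J$, this Thom space is the universal sphere with its marked section
contracted. So if $\tilde a$ has image $a$ in $H^*(X,\FF)$, the restriction of
$\tilde\tau(\tilde a)$ to $K_J$ is $\tau(a)$.

Let $\sum a_ib_i=0$ be our relation and $r$ its residue. Choose $c$ of degree
$N-D+1$ with $\int_Kr\,\tau(c)\ne 0$. By hypothesis $a_i$, $b_i$ and $c$ have lifts
$\tilde a_i$, $\tilde b_i$ and $\tilde c$ to $H^*(X,L;\FF)$. Let
$R=\sum\tilde a_i\tilde b_i$. Then
$$\int_\cM\tilde\tau(R)\,\tilde\tau(\tilde c)
=\sum_i\int_\cM\eta\,\tilde\tau(\tilde a_i)\tilde\tau(\tilde b_i)\tilde\tau(\tilde c)
=\pm\int_Kr\,\tau(c)\ne 0.$$
Thus $R$ is a non zero element of $H^{2D}(X,L;\FF)$ whose image in $H^{2D}(X,\FF)$
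vanishes. It comes from a non zero class in $H^{2D-1}(L,\FF)$. \qed

\proofof{obstruction}
A homology sphere $L$ of odd dimension $d\ge 3$ is spin, has $H_1(L,\ZZ)=0$, and has
no cohomology in positive even dimension. So Theorem \ref{discs} applies to any
active relation, and gives $2D-1=d$. \qed

\section{Invariants of the Weyl group}

In this section the coefficients are complex. Let
$A=\CC[\ft]^{W_P}=\CC[c_1,\ldots,c_\ell]$, with homogeneous generators $c_j$. Let
$A_+$ be the ideal they generate, and $\Omega=\bigoplus_jA\,dc_j$. We say that a
root $\gamma$ has {\it level one} if $\langle\varpi,\gamma^\vee\rangle=1$. A form
$\theta\in\Omega$ is {\it tangent} if, for each root $\gamma$ of level one, the
polynomial $\theta(\gamma^\vee)$ on $\ft$ is divisible by $\gamma$.

Let $f$ be a basic invariant of $W$, of degree $D>m_P$. We can write
$f=\sum a_ib_i$, with $a_i$ and $b_i$ homogeneous in $A_+$. This defines a relation
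of degree $D$ in $H^*(X,\CC)$. Proposition \ref{active} follows at once from the
next two lemmas.

\begin{lemm}\label{first}
If this relation is not active, then $df=\sum u_k\theta_k$, where the $u_k$ belong
to $A_+$ and the forms $\theta_k$ are tangent.
\end{lemm}

\proof
We make $\tau$ equivariant. We have $H^*_G(X)=H^*_M(pt)=A$. For $a\in A$, let $[a]$
be the image in $H^*_M(X)$ of the corresponding $G$-equivariant class. Its value at
the $T$-fixed point $wo$ is $w(a)$, and $[a]=a$ if $a$ is $W$-invariant. By Lemma
\ref{tau}, $K$ has no odd cohomology. So $\cH=H^*_M(K)$ is a free $A$-module, with
$\cH/A_+\cH=H^*(K)$. Define $\tau_M(a)\in\cH$ by
$$[a]_{|Y}=a+\xi\,\tau_M(a),$$
where $\xi$ and $\psi$ now denote the equivariant classes. On $A_+$, the map $\tau_M$
reduces to $\tau$ modulo $A_+\cH$. Moreover $\tau_M(f)=0$, and
\begin{equation}\label{leibniz}
\tau_M(ab)=a\,\tau_M(b)+b\,\tau_M(a)+\psi\,\tau_M(a)\tau_M(b).
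\end{equation}
Let $\varphi:\Omega\to\cH$ be the $A$-linear map with $\varphi(dc_j)=\tau_M(c_j)$. By
(\ref{leibniz}), $\tau_M$ is a derivation modulo $\psi$. So for each $a\in A$ we can
write $\varphi(da)=\tau_M(a)+\psi\,\epsilon(a)$, with $\epsilon(a)\in\cH$.

Consider the $A$-linear map
$$\Omega\oplus\cH\longrightarrow\cH,\qquad(\theta,v)\mapsto\varphi(\theta)+\psi v.$$
By Lemma \ref{tau}, $H^*(K)$ is spanned by the $\tau(c_j)$ and the multiples of
$\psi$. Our map is therefore onto, by the graded Nakayama lemma. Since $\cH$ is
free, its kernel $Z$ is a direct summand, and so
$$Z\cap A_+(\Omega\oplus\cH)=A_+Z.$$
Now (\ref{leibniz}) and $\tau_M(f)=0$ show that $(df,v)$ belongs to $Z$, where
$$v=\sum_i\tau_M(a_i)\tau_M(b_i)-\sum_i\big(a_i\,\epsilon(b_i)+b_i\,\epsilon(a_i)\big).$$
The form $df$ lies in $A_+\Omega$, and the image of $v$ in $H^*(K)$ is the residue
of our relation. If it vanishes, then $(df,v)\in A_+Z$. Hence
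$df=\sum u_k\theta_k$ with $u_k\in A_+$ and $\varphi(\theta_k)\in\psi\cH$.

It remains to see that this last condition forces $\theta_k$ to be tangent. If
$\gamma$ has level one, the $T$-stable curve joining $o$ to $s_\gamma o$ is a line,
hence a $T$-fixed point of $K$. At this point $\psi$ restricts to $\pm\gamma$, and
$\psi\,\tau_M(a)$ to $s_\gamma(a)-a$. So modulo $\gamma$, the class $\tau_M(a)$
restricts to $\mp da(\gamma^\vee)$, and $\varphi(\theta)$ to
$\mp\theta(\gamma^\vee)$. The claim follows. \qed

\begin{lemm}\label{second}
If $df=\sum u_k\theta_k$, with $u_k\in A_+$ and $\theta_k$ tangent, then $D>N$.
\end{lemm}

\proof
Let $\gd$ be the Langlands dual Lie algebra. Its Cartan subalgebra is $\td=\ft^*$,
and its roots are the $\gamma^\vee$. We use the Killing form of $\gd$ to take
gradients, and to identify $\td$ with $\ft$; the linear forms $\gamma$ and
$\gamma^\vee$ then become proportional. The element $\varpi\in\td$ defines a grading
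$\gd=\bigoplus_j\gd_j$. The subalgebra $\gd_0$ is reductive with Weyl group $W_P$,
and the weights of $\gd_1$ are the $\gamma^\vee$, for $\gamma$ of level one. Let
$\check G_0$ be the connected subgroup of the adjoint group with Lie algebra $\gd_0$.

By Chevalley's restriction theorem, we consider $f$ as an invariant polynomial on
$\gd$, and the elements of $A$ as invariant polynomials on $\gd_0$. A form
$\theta=\sum g_jdc_j$ defines a $\check G_0$-equivariant polynomial map
$$\Theta=\sum g_j\nabla c_j:\gd_0\longrightarrow\gd_0,$$
whose restriction to $\td$ is the vector field dual to $\theta$. By equivariance
$\nabla f$ maps $\gd_0$ to itself, and our hypothesis becomes
\begin{equation}\label{grad}
\nabla f(x)=\sum u_k(x)\Theta_k(x)\qquad\mathrm{for}\ x\in\gd_0.
\end{equation}

Let $\Delta_1(x)$ be the determinant of $\ad x$ on $\gd_1$. Where it does not
vanish, put
$$Q_k(x)=\ad\Theta_k(x)\circ(\ad x)^{-1}\in\mathrm{End}(\gd_1).$$
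We claim that $Q_k$ is polynomial on $\gd_0$. On $\td$ it is diagonal, with entries
$\gamma^\vee(\Theta_k(x))/\gamma^\vee(x)$, and these are polynomials because
$\theta_k$ is tangent. Let $\Delta_0$ be the discriminant of $\gd_0$. The action map
from $\check G_0\times\{x\in\td,\ \Delta_0(x)\ne0\}$ to the open set $\Delta_0\ne 0$
of $\gd_0$ is smooth and surjective. So by equivariance, $Q_k$ is regular on that
open set. A pole of $Q_k$ would thus be a common irreducible factor of $\Delta_0$
and $\Delta_1$. This factor would be invariant, since $\check G_0$ acts on $\gd_0$
through a connected semi-simple group. But the restrictions of $\Delta_0$ and
$\Delta_1$ to $\td$ are coprime, being the products of the roots of $\gd_0$ and of the
weights of $\gd_1$. This proves the claim.

Let $\Hess_x$ be the differential of $\nabla f:\gd\to\gd$ at $x$. Differentiating
the equivariance of $\nabla f$, we get $\Hess_x\circ\ad x=\ad\nabla f(x)$. With
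(\ref{grad}), this gives
\begin{equation}\label{hess}
(\Hess_x)_{|\gd_1}=\sum u_k(x)Q_k(x),
\end{equation}
first when $\Delta_1(x)\ne 0$, and then for all $x\in\gd_0$ by continuity.

Let $e=e_0+e_1$ be a sum of simple root vectors of $\gd$, one for each simple root,
where $e_1\in\gd_1$ corresponds to $\alpha^\vee$ and $e_0\in\gd_0$. Put
$y=\nabla f(e)$, with components $y_j\in\gd_j$. The differentials of the basic
invariants are independent at a regular element (\cite{ko}, Theorem 9), so $y\ne 0$.
Equivariance under the one parameter group generated by $\varpi$ gives
$$\nabla f(e_0+te_1)=\sum_jt^jy_j.$$
Since $e_0$ is nilpotent, all the $u_k$ vanish at $e_0$. By (\ref{grad}) and
(\ref{hess}), the left hand side is a polynomial in $t$ divisible by $t^2$. So the
least $j$ such that $y_j\ne 0$ is at least two.

Let $\rho,\rho_M\in\td$ be the half sums of the positive roots of $G$ and $M$. By
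definition of the index, $2\rho-2\rho_M=N\varpi$. We have $[\rho,e]=e$, and
$\nabla f$ is equivariant and homogeneous of degree $D-1$. Hence
$[\rho,y]=(D-1)y$, and
$$[\rho_M,y_j]=\Big(D-1-\frac{jN}{2}\Big)y_j.$$
On the other hand $[e,y]=0$, so $[e_0,y_j]=0$ by minimality of $j$. But $e_0$ and
$2\rho_M$ are the nilpositive and neutral elements of a principal
$\mathfrak{sl}_2$-triple of $\gd_0$ (or are both zero). The weight of the highest
weight vector $y_j$ is therefore non negative, that is, $D-1\ge jN/2\ge N$. \qed

\section{Grassmannians}

It is clear that the first condition of Theorem \ref{main} implies the second. For
each family we must exhibit a sphere, or exclude homology spheres. By Propositions
\ref{obstruction} and \ref{active}, the latter is done as soon as $d\ge 3$ is odd and
\begin{equation}\label{crit}
W\ \mbox{has a degree}\ D\ \mbox{such that}\quad m_P<D\le N\quad\mbox{and}\quad
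2D\ne d+1.
\end{equation}

Let $X=G(k,n)$, with $k\le l=n-k$. Here $d=kl$, $N=n$ and $m_P=l$, and the degrees
of $W$ are $2,\ldots,n$. We set aside the quadrics $\PP^1$ and $G(2,4)$.

\proofof{main}
Suppose that $d$ is odd. If $k=1$, then (\ref{crit}) holds with $D=n=d+1$. If
$k\ge 2$, it holds with one of $D=n-1$ and $D=n$.

Suppose that $d$ is even. The cohomology ring is generated by the Chern classes of
the tautological bundle, of degree at most $k$. So Lemma \ref{even} forces $l\le 2$,
and only $\PP^2$ is left. In that case the class dual to $L$ is a multiple of $H$,
and restricts to zero on $L$. This contradicts $[L]\cdot[L]=\pm 2$. \qed

\medskip
Theorem \ref{discs} gives a little more.

\begin{prop}
Any Lagrangian submanifold $L$ of $G(k,n)$, with $k\le n/2$, satisfies
$H_i(L,\ZZ)\ne 0$ for some $i$ with $1\le i\le 2(n-k)+1$.
\end{prop}

\proof
Otherwise $L$ is spin, and the hypotheses of Theorem \ref{discs} hold for the active
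relation of degree $D=l+1$, since $N-D+1=k\le l$. Then $H^{2l+1}(L,\CC)\ne 0$, a
contradiction. \qed

\section{Quadrics and isotropic Grassmannians}

\subsection{Quadrics and symplectic Grassmannians of planes}

The real locus of the quadric $x_0^2=x_1^2+\cdots+x_{d+1}^2$ is a Lagrangian sphere.

For our other examples we use vanishing cycles. If the dual variety of a smooth
projective variety is a hypersurface, then its smooth hyperplane sections contain a
Lagrangian sphere (\cite{bi1}, Theorem K). This applies to $IG(2,2n)$, a hyperplane
section of $G(2,2n)$, whose dual variety is defined by the Pfaffian.

\subsection{Non maximal isotropic subspaces}

Let $k\ge 2$ and $s=n-k$. We consider the following spaces.
$$\begin{array}{lcccc}
X & & d & N & m_P\\[1mm]
IG(k,2n) & s\ge 1 & 2ks+k(k+1)/2 & 2s+k+1 & \max(k,2s)\\
OG(k,2n+1) & s\ge 1 & 2ks+k(k+1)/2 & 2s+k & \max(k,2s)\\
OG(k,2n) & s\ge 2 & 2ks+k(k-1)/2 & 2s+k-1 & \max(k,2s-2)
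\end{array}$$

\proofof{main}
In all cases $d>2ks\ge 2m_P$, so by Lemma \ref{even} we may suppose that $d$ is odd.
Let $D$ be the smallest even integer greater than $m_P$. In the first two rows
$D\le 2s+k$, and in the third one $D\le 2s+k-2$. In particular $D\le N$, and $D$ is a
degree of $W$. These bounds also give $2D<d+1$ in the third row, and in the first
two when $k\ge 3$. So (\ref{crit}) holds, except for $IG(2,2n)$ and $OG(2,2n+1)$.

Let $X=OG(2,2n+1)$, with $n\ge 3$ and $d=4n-5$. Let $U$ be the tautological bundle.
Write $c_1=H$ and $c_2$ for the Chern classes of $U^*$, and $s_j$ for the complete
symmetric functions of its Chern roots. The bundle $\PP(U)$ maps to the quadric of
dimension $2n-1$. If $x$ is the hyperplane class of that quadric, then $s_n$ is the
push-forward of $x^{n+1}$ to $X$. Since $x^{n+1}$ is divisible by $2$ in integral
cohomology, so is $s_n=c_1s_{n-1}-c_2s_{n-2}$. We get a relation of degree $n$,
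$$c_1s_{n-1}+c_2s_{n-2}=0\qquad\mathrm{over}\ \FF_2.$$

Let us compute its residue. If $o$ is the plane $U_0$, a line through $o$ is the
pencil of planes between $V_1\subset U_0$ and an isotropic $V_3\supset U_0$. So $K$ is
the product of $\PP^1$ with a quadric of dimension $2n-5$. Let $a$ and $b$ be the
hyperplane classes of the two factors. The tangent space to the line at $o$ is
$\mathrm{Hom}(U_0/V_1,V_3/U_0)$, and the line bundle of section 2 is its dual. Thus
$\psi=a+b$. On the universal line, $U$ contains $V_1$ and $c_1=\xi$, so the Chern
roots of $U^*$ are $a$ and $\xi-a$. Using $a^2=0$ and $\xi^2=\psi\xi$, we find
$$c_2=\xi a,\qquad s_j=(\xi-a)^j+a(\xi-a)^{j-1}=\xi(\xi-a)^{j-1}=\xi b^{j-1}.$$
The residue is therefore $b^{n-2}+ab^{n-3}$. It is not zero, since $b^{n-3}$ is not
divisible by $2$ on a quadric of dimension $2n-5$. As $2n\ne d+1$, Proposition
\ref{obstruction} excludes homology spheres. \qed

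\subsection{Spinor varieties}

Let $X$ be a component of $OG(n,2n)$, which is isomorphic to $OG(n-1,2n-1)$. For
$n\le 4$ this is a projective space or a quadric, so we suppose that $n\ge 5$. We
have $d=n(n-1)/2$, $N=2n-2$ and $m_P=n$.

\proofof{main}
If $d$ is odd, (\ref{crit}) holds with one of $D=2n-4$ and $D=2n-2$. The invariants
of $W_P$ are generated by the elementary symmetric functions in $n$ variables, and
the last of these is $W$-invariant. So the cohomology ring is generated in degrees
at most $n-1<d/2$, and Lemma \ref{even} applies if $d$ is even. \qed

\section{Lagrangian Grassmannians}

Let $X=IG(n,2n)$ with $n\ge 3$, the smaller cases being quadrics. Here
$d=n(n+1)/2$ and $m_P=n$.

\proofof{main}
The tautological bundle $U$ satisfies $c(U)c(U^*)=1$, hence $H^2=2c_2(U)$. So
$H\cdot H=0$ is a relation of degree two over $\FF_2$. Its residue is $1$. Since
$d+1\ne 4$, Proposition \ref{obstruction} settles the case where $d$ is odd.

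If $d$ is even, Lemma \ref{even} leaves only $n=3$. Then $H^6(X,\ZZ)$ is a unimodular
lattice of rank two. The cube of the hyperplane class has self-intersection $16$,
the degree of $X$. A Lagrangian homology sphere would be orthogonal to it, with
self-intersection $\pm 2$. These two classes would span a sublattice of discriminant
$\pm 32$, which is impossible since $32$ is not a square. \qed

\section{The exceptional cases}

\subsection{Type $E$}

The degrees of $W$ are $2,5,6,8,9,12$ for $E_6$, then $2,6,8,10,12,14,18$ for $E_7$,
and $2,8,12,14,18,20,24,30$ for $E_8$.

\proofof{main}
Up to isomorphism there are ten spaces of odd dimension. The following table gives,
for each of them, a degree $D$ satisfying (\ref{crit}).
$$\begin{array}{llcccc}
X & W_P & d & m_P & D & N\\[1mm]
E_6/P_2 & A_5 & 21 & 6 & 8 & 11\\
E_6/P_3 & A_1\times A_4 & 25 & 5 & 6 & 9\\
E_6/P_4 & A_1\times A_2\times A_2 & 29 & 3 & 6 & 7\\
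E_7/P_1 & D_6 & 33 & 10 & 12 & 17\\
E_7/P_3 & A_1\times A_5 & 47 & 6 & 8 & 11\\
E_7/P_4 & A_1\times A_2\times A_3 & 53 & 4 & 6 & 8\\
E_7/P_7 & E_6 & 27 & 12 & 18 & 18\\
E_8/P_6 & A_2\times D_5 & 97 & 8 & 12 & 14\\
E_8/P_7 & A_1\times E_6 & 83 & 12 & 14 & 19\\
E_8/P_8 & E_7 & 57 & 18 & 20 & 29
\end{array}$$
The spaces of even dimension are the Cayley plane $E_6/P_1$, the $E_7/P_i$ for
$i=2,5,6$, and the $E_8/P_i$ for $i\le 5$. The Cayley plane has dimension $16$, and
its cohomology is generated in degrees $1$ and $4$ \cite{cmp1}. For the others,
$d\ge 42$ and $m_P\le 12$. So Lemma \ref{even} excludes them all. \qed

\subsection{Types $F_4$ and $G_2$}

The space $G_2/P_1$ is a quadric. The space $F_4/P_4$ is a smooth hyperplane section
of the Cayley plane, whose dual variety is a cubic hypersurface. So both contain a
Lagrangian sphere.

\proofof{main}
The spaces $F_4/P_2$ and $F_4/P_3$ have $d=20$ and $m_P=3$, and are excluded by Lemma
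\ref{even}. The two adjoint varieties remain.

The variety $G_2/P_2$ has dimension $5$. It contains a single Schubert surface, whose
degree is $3$ by the Chevalley formula. So $H\cdot H=0$ over $\FF_3$. This relation
has residue $1$ and degree $2\ne(d+1)/2$, so Proposition \ref{obstruction} applies.

The variety $F_4/P_1$ has dimension $15$. It contains a single Schubert variety in
each of the dimensions $1,2,3$, and by the Chevalley formula their degrees are
$1,1,2$. So $H\cdot H^2=0$ over $\FF_2$, with residue $\tau(H^2)$. The Schubert
surface is a plane through $o$, and is therefore contained in $Y$. Hence the square
of $H$ has a non zero restriction to $Y$ modulo $2$, and our relation is active. Its
degree is $3\ne(d+1)/2$, so Proposition \ref{obstruction} applies again. This was the
last case of Theorem \ref{main}. \qed

\section{Higher Picard number}

\subsection{A bound for the dimension}

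Now let $P$ be defined by a set $\Sigma$ of at least two nodes of the Dynkin diagram.
For $\alpha\in\Sigma$, let $F_\alpha$ be the fiber of the projection from $X$ to the
flag variety $X_\alpha$ defined by $\Sigma-\{\alpha\}$. It has Picard number one. Its
diagram is the connected component of $\alpha$, once the other nodes of $\Sigma$ have
been removed.

\begin{lemm}\label{fiber}
One of the fibers $F_\alpha$ is a Grassmannian, a quadric of even dimension, or the
Cayley plane.
\end{lemm}

\proof
In the classical types and in type $G_2$, the first node of $\Sigma$ has a component
of type $A$. In type $F_4$ some component has type $A$ unless $\Sigma=\{1,4\}$, and
then the node $4$ gives $\PP^5$. In type $E$, some component has type $A$ if $\Sigma$
contains one of the nodes $2,3,4,5$, or two of the nodes $6,7,8$. Otherwise $\Sigma$
is $\{1,6\}$, $\{1,7\}$ or $\{1,8\}$. The nodes $1$, $1$ and $8$ then give,
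respectively, a quadric of dimension $8$, the Cayley plane, and a quadric of
dimension $12$. \qed

\medskip
The small quantum cohomology ring $QH^*(X)$ is a finite graded algebra over
$\CC[q]=\CC[q_\beta,\ \beta\in\Sigma]$. Let $\Lambda^+\subset\CC[q^{\pm1}]$ be the
span of $1$ and of the Laurent monomials of positive degree. We use the following
result of Biran and Cornea (\cite{bc1}, Theorem A, and \cite{bc2} for the
orientations), written in cohomological grading. If $L$ is a monotone spin
Lagrangian with $H_2(X,L)=H_2(X)$, its Morse complex has a deformation over
$\Lambda^+$ whose cohomology $Q^+H(L)$ is a graded unital algebra over
$QH^*(X)\otimes_{\CC[q]}\Lambda^+$.

\proofof{higher}
In Picard number one the bound is read off Theorem \ref{main}. So let $\Sigma$ have
at least two elements. Suppose that $L$ is a Lagrangian homology sphere and that
$d\ge 2h$. Since $m_P<h$, Lemma \ref{even} shows that $d$ is odd, hence $d>2h$.

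The Lagrangian $L$ is spin and monotone, with $H_2(X,L)=H_2(X)$. Filtering by the
degree in $\Lambda^+$, we get a spectral sequence from $H^*(L)\otimes\Lambda^+$ to
$Q^+H(L)$, in which the unit survives. It shows that $\Lambda^+\to Q^+H(L)$ is an
isomorphism in topological degrees less than $d$, hence in degrees at most $h$.

By \cite{st}, $QH^*(X)$ is presented over $\CC[q]$ by the generators of Borel's
presentation, and homogeneous deformations of its relations. All of these have
degree at most $h$. So the images of the generators in $Q^+H(L)$ come from elements
of $\Lambda^+$ which satisfy the relations. We obtain a homomorphism of graded
$\CC[q]$-algebras
$$\chi:QH^*(X)\longrightarrow\CC[q^{\pm1}].$$
Since $QH^*(X)$ is finite over the normal ring $\CC[q]$, the image of $\chi$ lies in
$\CC[q]$.

Choose $\alpha$ as in Lemma \ref{fiber}, and set $q_\beta=0$ for $\beta\ne\alpha$. The
curves which still contribute to the quantum product lie in the fibers of
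$X\to X_\alpha$. So the quantum product by a class from $X_\alpha$ becomes the cup
product, and the restriction map to $QH^*(F_\alpha)$ is a ring homomorphism. By the
Leray-Hirsch theorem it is onto, and its kernel is generated by the classes of
positive degree from $X_\alpha$. These are nilpotent, so $\chi$ induces a homomorphism
of graded $\CC[q_\alpha]$-algebras
$$QH^*(F_\alpha)\longrightarrow\CC[q_\alpha].$$
But $F_\alpha$ is minuscule. Its quantum cohomology ring is obtained from Borel's
presentation by setting the invariant of highest degree, suitably normalized, equal
to $q_\alpha$ instead of zero (\cite{cmp1}; \cite{cmp3}, section 1). The generators
have smaller degree than $q_\alpha$, so they are sent to zero. Hence so is
$q_\alpha$, a contradiction. \qed

\subsection{The remaining families}

Let us see what is left in Picard number at least two, when $n$ is large. In types
$B_n$, $C_n$ and $D_n$ we have $d\ge 6n-15$ unless $\Sigma=\{1,2\}$, and in that case
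$d$ is even and greater than $2m_P$. In type $A_{n-1}$ we have $d\ge 3n-7$, unless $X$
is isomorphic to $Fl(1,n-1;n)$ or $Fl(1,2;n)$. So Theorem \ref{higher} and Lemma
\ref{even} exclude all but finitely many spaces outside these two families.

The variety $Fl(1,n-1;n)$ is a hyperplane section of $\PP^{n-1}\times\PP^{n-1}$, and is
known to contain a Lagrangian sphere \cite{bi2,gp}. So does half of the other
family.

\begin{prop}
The flag variety $Fl(1,2;2m+1)$ contains a Lagrangian sphere, for any K{\"a}hler form.
\end{prop}

\proof
By Moser's theorem we may suppose that $X$ is the coadjoint orbit of the Hermitian
matrices $v_1v_1^*+v_2v_2^*$, where $v_1,v_2\in\CC^{2m+1}$ are orthogonal and
$|v_i|^2=\lambda_i$, for some fixed $\lambda_1>\lambda_2>0$. On the space of such pairs,
the symplectic form pulls back to a multiple of the standard form of
$\CC^{2m+1}\oplus\CC^{2m+1}$. Let $j$ be the standard quaternionic structure of
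$\CC^{2m}$. It is anti-unitary, and $jz$ is orthogonal to $z$. For $z\in\CC^{2m}$ with
$|z|^2=\lambda_2$, put
$$v_1=\big(jz,\sqrt{\lambda_1-\lambda_2}\big),\qquad v_2=(z,0).$$
The last column of the resulting matrix determines $z$ linearly over $\RR$, so we have
embedded a sphere of dimension $4m-1=d$ in $X$. It is Lagrangian because $j$ changes
the sign of the standard symplectic form. \qed

\medskip
We do not know whether the monotone $Fl(1,2;2m)$ contains a Lagrangian sphere for
$m\ge 2$.

\end{document}
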